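# GPDs and parton angular momenta from the scale dependence of DVCS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the real part of the proton Compton form factor $\mathcal H$ or $\mathcal E$, known at one skewness on an arbitrarily short $Q^2$ interval, fixes the singlet, non-singlet and gluon generalized parton distributions (GPDs) at that skewness for all momentum fractions. This holds at leading order and, in the conformal scheme, at next-to-leading order. At leading order we also determine, up to a constant in the exponent, the best accuracy with which data of error $\epsilon$ fix the quark and gluon angular momentum form factors.

## 1 Introduction

Deeply virtual Compton scattering (DVCS) has been measured at HERA and JLab and is a central part of the electron-ion collider (EIC) program. Its Compton form factors (CFFs) are convolutions of GPDs $F(x,\xi,t,Q^2)$, which encode the transverse distribution of partons and their angular momentum [1]; see the reviews [2]. From model fits to EIC pseudo data, Kumerički and Müller [3] concluded that $H$ and $E$ can be separated and that the angular momentum of sea quarks can be estimated qualitatively. We ask what the data determine without a model.

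Freund [4] proposed to invert the convolution by means of evolution. The usual reasoning is that each conformal moment carries its own power of $\alpha_s$. This is not a proof: the conformal series in general diverges for $\xi<1$, and a proton target superposes three towers of exponents, which might overlap. Bertone et al. [5] constructed shadow GPDs, invisible at one scale and almost invisible at others. Moffat et al. [6] constrained some of them through evolution and considered it likely that perfect data would remove all of them. Shadow $D$-terms are studied in [7] and discretized inversions in [8,9]. In particular, Cloët et al. [9] find numerically that, in a finite double-distribution basis, proton and neutron CFFs at next-to-leading order (NLO) fix the GPDs up to a $D$-term ambiguity. We know of no earlier uniqueness proof for the coupled problem in a function space, nor of a sharp error bound.

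Sect. 2 proves uniqueness from one target and one value of $\xi$, with the $D$-term included. Sect. 3 gives matching upper and lower bounds on the error of the angular momenta. Sect. 4 states the limits of both results.

## 2 GPDs from exact DVCS data

Fix $0<\xi<1$, $t$, and $n_f\in\{3,4,5\}$. Let $F$ be $H$, $E$ or $H+E$, and $F^{q(+)}(x)=F^q(x)-F^q(-x)$. With $\bar e^2$ the mean squared quark charge, the twist-two amplitude depends on
$$F^{\rm NS}=\sum_q\Big(\frac{e_q^2}{\bar e^2}-1\Big)F^{q(+)},\qquad F^\Sigma=\sum_qF^{q(+)},\qquad F^G,$$
where $H^G(x,0,0)=xg(x)$. Put $z=x/\xi$ and $f(z)=(F^{\rm NS},F^\Sigma,F^G/\xi)$, extended by zero for $|z|>Z=1/\xi$.

Fix $\frac12<\alpha\le1$. A real input at the scale $Q_0^2$ is *admissible* if $(f^{\rm NS},f^\Sigma,\partial_zf^G)$ has a finite Hölder norm $\|f\|_\alpha$ on the real line. This allows the usual cusps at $x=\pm\xi$.

For $n=2,4,\dots$ the conformal moments are, in terms of Legendre polynomials,
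$$f_n^{{\rm NS},\Sigma}=\int dz\,P_n'\,f^{{\rm NS},\Sigma},\qquad f_n^G=\frac1{n-1}\int dz\,P_n''\,f^G .$$
For $F=H+E$, Ji's form factors are $J(t)=(J^{\rm NS},J^\Sigma,J^G)=\xi^2f_2/12$.

With $a=\alpha_s(Q^2)/4\pi$, the CFF in units of $\bar e^2$ and the evolution equation read
$$\mathcal F=\sum_{k\le2}a^k\,\mathcal C_kf,\qquad \mathcal C_0f=\int dz\,\frac{f^{\rm NS}+f^\Sigma}{1-z-i0},\qquad \frac{df_n}{d\ln Q^2}=-\big(a\gamma_n+a^2\gamma_n^{(1)}+a^3\gamma_n^{(2)}\big)f_n. \tag{1}$$
The one-loop matrix $\gamma_n$ has the diagonal $(q_n,q_n,g_n)$ and two off-diagonal entries [2]:
$$q_n=\frac{16}3S_n-4-\frac8{3n(n+1)},\qquad g_n=12S_n-\frac{12}{n(n-1)}-\frac{12}{(n+1)(n+2)}-\beta_0,$$
$$\gamma_n^{\Sigma G}=-\frac{2n_f(n^2+n+2)}{n(n+1)(n+2)},\qquad \gamma_n^{G\Sigma}=-\frac{8(n^2+n+2)}{3(n-1)n(n+1)}.$$
Here $S_n=\sum_{j\le n}1/j$ and $\beta_0=11-2n_f/3$.

We cover two frameworks, solving the truncated evolution equations exactly in each.

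* **(I)** One-loop evolution and running coupling, with leading-order (LO), NLO or NNLO $\overline{\rm MS}$ coefficient functions. This includes the setting of [5,6].
* **(II)** The conformal scheme $\overline{\rm CS}$ [10], where $\gamma_n^{(k)}$ are the forward anomalous dimensions. This is complete at NLO. At NNLO it omits the mixing term left undetermined in [10]. We assume that the truncated beta function and cusp anomalous dimension have no zero for $0<a\le a(Q_0^2)$.

Let $I$ be any closed interval of scales above $Q_0^2$, of finite positive length. Below, $C$ and $c$ denote positive constants that depend only on the quantities fixed so far.

**Theorem 1.** *In (I) and (II), two admissible inputs with the same ${\rm Re}\,\mathcal F$ on $I$ have the same $F^{\rm NS}$, $F^\Sigma$ and $F^G$ for all $x$. Two inputs with the same $|\mathcal F|$ on $I$ agree up to an overall sign.*

The proof needs three lemmas. The first replaces the GPD by a generating function of its moments, a variant of the Shuvaev and Abel transforms [11].

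Let $r_0=Z-\sqrt{Z^2-1}$, and let $\Omega$ be the unit disc without the real points $|r|\ge r_0$. It is star-shaped, and $\omega=(r+1/r)/2$ maps it onto the exterior of $[-Z,Z]$. Let $X$ be the Banach space of bounded, even, holomorphic functions $\Omega\to\mathbb C^3$ that vanish at $0$, with the supremum norm. Define, for small $r$,
$$W(r)=\sum_nf_nr^n .$$

**Lemma 1.** *(a) For admissible $f$, $W$ extends to an element of $X$ with $\|W\|\le C\|f\|_\alpha$. (b) Every $W\in X$ is generated by a unique $f$ supported in $[-Z,Z]$, with odd quark and even gluon components. Its $C^{1/2}$ norm is at most $C\|W\|$.*

*Proof.* (a) For a quark component, the Legendre generating function gives
$$W(r)=r\int\frac{f(z)\,dz}{(1-2rz+r^2)^{3/2}}=\frac{h(\omega)}{2^{3/2}r^{1/2}},\qquad h(\omega)=\int\frac{f(z)\,dz}{(\omega-z)^{3/2}}. \tag{2}$$
The first form is holomorphic in $\Omega$. For non-real $\omega$ we have $\int_{\mathbb R}(\omega-z)^{-3/2}dz=0$. We may thus replace $f(z)$ by $f(z)-f({\rm Re}\,\omega)$, which gives $|h|\le C\|f\|_\alpha$ because $\alpha>\frac12$. This bounds $W$ for $|r|\ge r_0/2$, and the maximum principle does the rest.

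For the gluon, $\widetilde W=\sum(n-1)f_n^Gr^n$ is the transform (2) of $-\partial_zf^G$. Hence $W(r)=\int_0^1y^{-2}\widetilde W(yr)\,dy$ is bounded too.

(b) For a quark component put $h=2^{3/2}r^{1/2}W$ and
$$\Phi(\omega)=\frac12\int_1^\infty\frac{du}{\sqrt{u-1}}\,\omega^{1/2}h(u\omega)=\frac12\int_0^{\pm i\infty}\frac{d\tau}{\sqrt\tau}\,h(\omega+\tau). \tag{3}$$
The second form holds for $\pm{\rm Im}\,\omega>0$, by rotating the ray. Since $\omega^{1/2}h=2(1+r^2)^{1/2}W$ is single-valued, $\Phi$ is holomorphic off $[-Z,Z]$, and it is $O(\omega^{-2})$ at infinity. The map (3) sends $(\omega-z)^{-3/2}$ to $(\omega-z)^{-1}$, term by term in $1/\omega$. So $f$ generates $W$ exactly when $\Phi=\int f\,dz/(\omega-z)$.

Cauchy's estimate gives $|h'|\le C\|W\|/|{\rm Im}\,\omega|$, and then (3) gives
$$|\Phi'(\omega)|\le C\|W\|\,|{\rm Im}\,\omega|^{-1/2}. \tag{4}$$
By the Hardy–Littlewood criterion, $\Phi$ is $\frac12$-Hölder in each closed half-plane. The required function is $f(z)=[\Phi(z-i0)-\Phi(z+i0)]/2\pi i$.

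For the gluon, $\widetilde W=\frac12(r^2-1)\partial_\omega(W/r)$ is bounded by $C\|W\|/|{\rm Im}\,\omega|$. Form $\widetilde\Phi$ from it by (3), and let $\Phi$ be the primitive of $-\widetilde\Phi$ that vanishes at infinity. Then (4) holds again, and the jump of $\Phi$ gives $f^G$. Uniqueness holds because the moments fix a compactly supported function. ∎

It follows that **each $\mathcal C_k$ is a bounded functional on $X$.** The $\overline{\rm MS}$ kernels [12] are locally integrable apart from terms $\ln^j(1\mp z-i0)/(1\mp z-i0)$, which act boundedly on $C^{1/2}$ functions supported in $[-Z,Z]$.

For the $\overline{\rm CS}$ kernels, note that the quark function $W=r^n$ corresponds to
$$f=\frac{2n+1}{2n(n+1)}(1-z^2)P_n'(z)\,\theta(1-|z|),\qquad \mathcal C_0f=\frac{2n+1}{n(n+1)}. \tag{5}$$
In this normalization the $\overline{\rm CS}$ partial-wave coefficients [10] are holomorphic for ${\rm Re}\,n>1$ and fall like $\ln^j n/n$. By the Paley–Wiener theorem on ${\rm Re}\,n>\frac32$, they equal $\int_0^1y^n\rho(y)\,dy$ with $y^2\rho$ integrable. The resummed series is $\int_0^1\rho(y)\cdot W(y+i0)\,dy$, which is bounded on $X$.

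**Lemma 2.** *The eigenvalues $q_n,\lambda_n^-,\lambda_n^+$ of the matrices $\gamma_n$, $n=2,4,\dots$, are all distinct. They are non-negative and tend to infinity.*

*Proof.* For $n=2$ they are $\lambda_2^-=0$, $q_2=32/9$ and $\lambda_2^+=q_2+2n_f/3$.

For $n\ge4$ put $D_n=g_n-q_n$ and $w_n=\gamma_n^{\Sigma G}\gamma_n^{G\Sigma}$. The explicit formulas give $D_n>7$ and $0<w_n<33/n^2$. Thus
$$\lambda_n^-=q_n-\delta_n,\qquad\lambda_n^+=g_n+\delta_n,\qquad 0<\delta_n=\frac{w_n}{D_n+\delta_n}<\frac5{n^2}.$$
Since $q_n-q_{n-2}>32/(3n)$ and $g_{n+2}-g_n>24/(n+2)$, we obtain
$$0=\lambda_2^-<q_2<\lambda_4^-<q_4<\lambda_6^-<\dots,\qquad q_4<\lambda_4^+<\lambda_6^+<\dots$$

Next, $q_4-\lambda_2^+$ equals $64/45$, $34/45$, $4/45$ for $n_f=3,4,5$. From $w_4>1$ and $D_4<9$ we get $1/10<\delta_4<5/16$. So $\lambda_2^+$ lies between $q_2$ and $q_4$ and differs from $\lambda_4^-$.

It remains to exclude that $\lambda=\lambda_k^+$, with $k\ge4$, equals some $q_n$ or $\lambda_n^-$. Either case implies $q_n>g_k$. Using $S_{2k+4}\le S_k+\ln3$ and $S_k\ge25/12$, we find
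$$q_{2k+4}<\tfrac{16}3S_k+1.9<12S_k-10.4\le g_k .$$
Hence $n\ge2k+6\ge14$.

We now adapt the classical proof that harmonic sums are not integers. For $y\ge11$ the interval $(y/2,y]$ contains at least two primes [13]. Taking $y=n-2$ and the largest such prime, we get $n/2+2\le p\le n-2$. This $p$ divides none of $n-1,\dots,n+2$, and it divides exactly one denominator in $S_n$. In the $p$-adic absolute value, extended to algebraic numbers, therefore
$$|q_n|_p=|g_n|_p=p,\qquad |w_n|_p\le1 .$$
Because $p>k+2$, the entries of $\gamma_k$ are $p$-integral, so $|\lambda|_p\le1$. Thus $\lambda\ne q_n$. Moreover $|(\lambda-q_n)(\lambda-g_n)|_p=p^2\ne|w_n|_p$, so $\lambda\ne\lambda_n^-$. ∎

Each eigenvalue $\lambda$ therefore belongs to a single $n=n(\lambda)$ and a single real mode $\phi_\lambda=r^nv_\lambda$. Since $\gamma_n^{\Sigma G}\ne0$, both singlet eigenvectors have a nonzero quark component. By (5) we can normalize all modes to $\mathcal C_0\phi_\lambda=1$. Let $\Pi_\lambda$ be the spectral projector on $\phi_\lambda$.

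The next lemma shows that the divergent conformal series is an asymptotic expansion for long evolution.

**Lemma 3.** *The map $U(s):f_n\mapsto e^{-s\gamma_n}f_n$ is a bounded operator on $X$, holomorphic in $s$ for $\sigma={\rm Re}\,s>0$. There is $A\ge1$ such that, for even $N\ge2$ and $|s|\le N\sigma$,*
$$U(s)=\sum_{n(\lambda)<N}e^{-\lambda s}\,\Pi_\lambda+R_N(s),\qquad\|\Pi_\lambda\|\le C^{n(\lambda)},\qquad\|R_N(s)\|\le C^Ne^{A|s|}N^{-5\sigma}. \tag{6}$$

*Proof.* Cauchy's estimate gives $|f_n|\le r_0^{-n}\|W\|$. The ratio $\gamma_n^{\Sigma G}/\gamma_n^{G\Sigma}$ stays between two positive constants. So $\gamma_n$ is symmetrized by a uniformly well-conditioned diagonal matrix, and $\|\Pi_\lambda\|\le C^n$ follows.

Let $X_N\subset X$ consist of the functions that are $O(r^N)$, with the norm $\|W\|_N=\sup|r^{-N}W|\ge\|W\|$. By the maximum principle, removing the terms $n<N$ from $W$ leaves a function with $N$-norm at most $C^N\|W\|$. It remains to bound $U$ on $X_N$.

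A multiplier $m_n=\int_0^\infty e^{-n\tau}m(\tau)\,d\tau$ acts as $W\mapsto\int m(\tau)W(e^{-\tau}r)\,d\tau$. Its norm on $X_N$ is at most $\int e^{-N\tau}|m(\tau)|\,d\tau$. From partial fractions and
$$S_n=\ln n+\gamma_E+\int_0^\infty\Big(\frac1\tau-\frac1{e^\tau-1}\Big)e^{-n\tau}d\tau$$
we get $\gamma_n=K\ln n+K'+d_n$. Here $K={\rm diag}(\frac{16}3,\frac{16}3,12)$, $K'$ is constant and diagonal, and $|d(\tau)|\le Ce^\tau$. So $d$ has norm at most $C/N$ on $X_N$.

The multiplier $n^{-\kappa s}$ has $m(\tau)=\tau^{\kappa s-1}/\Gamma(\kappa s)$. By the product formula for $\Gamma$, its norm is at most
$$N^{-\kappa\sigma}\frac{\Gamma(\kappa\sigma)}{|\Gamma(\kappa s)|}\le N^{-\kappa\sigma}\,\frac{|s|}\sigma\,e^{\pi\kappa|s|/2}.$$
Now expand $U$ in the Dyson series in $d$ along the segment from $0$ to $s$. Each term is holomorphic, and the sum is bounded on $X_N$ by
$$\frac{|s|}\sigma\,e^{C|s|}N^{-5\sigma}\exp\Big(\frac{|s|}\sigma\,\frac CN\,|s|\Big).$$
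For $|s|\le N\sigma$ this gives (6). ∎

Taking $N$ large in (6), we see that $U$ is bounded in each sector $|\arg s|\le\theta<\pi/2$. We also get, for every $\Lambda$ and real $s>0$,
$$U(s)=\sum_{\lambda<\Lambda}e^{-\lambda s}\,\Pi_\lambda+O(e^{-\Lambda s}). \tag{7}$$

*Proof of Theorem 1.* Through three loops, the $1/(1-y)_+$ terms of the quark and gluon splitting functions are the one-loop terms times a common factor $1+\kappa_1a+\kappa_2a^2$. Apart from $\delta(1-y)$ terms, the remainder is integrable with weight $y$ [14]. Hence $\gamma_n^{(k)}-\kappa_k\gamma_n$ is a bounded multiplier on $X=X_2$.

Define the evolution time by $ds=a(1+\kappa_1a+\kappa_2a^2)\,d\ln Q^2$, truncated like (1), with $s=0$ at $Q_0^2$. Then $a(s)$ is analytic near $[0,\infty)$ and $a=O(e^{-\beta_0s})$. Equation (1) becomes
$$W(s)=U(s)W(0)-\int_0^sU(s-s')B(s')W(s')\,ds', \tag{8}$$
with $B$ analytic and $\|B\|=O(a)$. In (I), $B=0$.

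Iteration of (8) converges in thin sectors of any finite length around the positive axis. So $\mathcal F(s)$ is real-analytic for $s>0$. By Gronwall's inequality, $W(s)$ is bounded there. The continuation beyond $I$ at fixed $n_f$ is only a mathematical device.

Suppose $W(0)\ne0$. Some $f_n(0)$ is then nonzero, and $f_n(s)$ solves a linear system with bounded coefficients. It cannot decay faster than every exponential, so
$$\nu=\sup\{\nu':\ \|W(s)\|=O(e^{-\nu's})\}$$
is finite. Since $\beta_0>7$, we have $BW=O(e^{-(\nu+6)s})$. Inserting (7) with $\Lambda=\nu+1$ into (8) gives
$$W(s)=\sum_{\lambda<\Lambda}b_\lambda e^{-\lambda s}\phi_\lambda+O(e^{-\Lambda s}),\qquad b_\lambda\phi_\lambda=\Pi_\lambda\Big[W(0)-\int_0^\infty e^{\lambda s'}B(s')W(s')\,ds'\Big].$$
The $b_\lambda$ are real, and they cannot all vanish because $\Lambda>\nu$. Take the smallest $\lambda$ with $b_\lambda\ne0$. By Lemma 2 no other mode has this exponent. As the $\mathcal C_k$ are bounded and $a\to0$,
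$$\mathcal F(s)=b_\lambda e^{-\lambda s}\,[1+o(1)],\qquad s\to\infty. \tag{9}$$
The analytic function ${\rm Re}\,\mathcal F$ therefore cannot vanish on an interval. Applied to the difference of two inputs, this proves the first claim.

For the second, write $|\mathcal F_1|^2-|\mathcal F_2|^2={\rm Re}[(\mathcal F_1-\mathcal F_2)(\mathcal F_1+\mathcal F_2)^*]$. By (9), this is nonzero at large $s$ unless the difference or the sum of the inputs vanishes. ∎

**Consequences.** Suppose ${\rm Re}\,\mathcal H$ and ${\rm Re}\,\mathcal E$ are known in any open box in $(\xi,t,Q^2)$. Mellin moments are polynomials in $\xi$ and analytic in $t$ below the $t$-channel threshold [2]. Theorem 1 thus fixes them at $\xi=0$ for all $t\le0$. This determines the impact-parameter distributions and angular momenta of gluons, of up-type quarks and of down-type quarks, with antiquarks included. For $n_f=3$, neutron data and isospin symmetry also separate $d$ from $s$, so the angular momentum of the strange sea is fixed without a model.

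## 3 Impact of experimental errors on the spin decomposition

Take $F=H+E$, write $I=[s_1,s_2]$ in evolution time, and define at the input scale
$$\Delta(\epsilon)=\sup\big\{|J(t)|:\ \|f\|_\alpha\le1,\ \ |{\rm Re}\,\mathcal F|\le\epsilon\ \text{on }I\big\}.$$
Two inputs of norm at most one that fit the same data within $\epsilon$ differ in $J$ by at most $2\Delta(\epsilon)$. Conversely, $f$ and $-f$ in this set both fit vanishing data, so no method can guarantee an error below $\Delta(\epsilon)$.

**Theorem 2.** *Let $L=\ln(1/\epsilon)$. At LO there are constants $c_\pm>0$ such that, for small $\epsilon$,*
$$e^{-c_-\sqrt{L\ln L}}\ \le\ \Delta(\epsilon)\ \le\ e^{-c_+\sqrt{L\ln L}}. \tag{10}$$
*The upper bound holds throughout framework (I). The lower bound is realized by inputs with ${\rm Im}\,\mathcal F=0$ and $J^\Sigma=-J^G$.*

*Proof of the upper bound.* In (I), $a=a(Q_0^2)e^{-\beta_0s}$. Let $\mathcal R(s)=\frac12[\mathcal F(s)+\mathcal F(s^*)^*]$ be the holomorphic extension of ${\rm Re}\,\mathcal F$, and let $N$ be an even integer nearest to $L^{1/4}$. By Lemma 1 and (6), $|\mathcal R|\le C^N$ in the sector $V=\{A|s|<\sigma\ln N\}$. Its half-angle $\theta$ satisfies $\pi/(2\theta)=1+O(1/\ln L)$.

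Let $\chi$ be the harmonic measure of $I$ in $V\setminus I$. Comparison with a fixed subsector gives $\chi(s_2+1)\ge c$. Harnack's inequality in the sector $s_2+V$ then gives $\chi(s_2+y)\ge c\,y^{-\pi/(2\theta)}$ for $y\ge1$. The two-constants theorem yields
$$|\mathcal R(s)|\le C^N\epsilon^{\chi(s)}\le C^Ne^{-cL/s},\qquad s_2+1\le s\le L. \tag{11}$$

By (6), for real $s$ the function $\mathcal R$ is a sum of at most $CN$ exponentials $e^{-\mu s}$, with $\mu=\lambda'+k\beta_0$, plus a remainder bounded by $C^NN^{-4s}$. Let $\lambda$ be one of the three eigenvalues with $n=2$, and write $\Pi_\lambda W(0)=b_\lambda\phi_\lambda$. By Lemma 2 and $\lambda<7<\beta_0$, the coefficient of $e^{-\lambda s}$ is exactly $b_\lambda$. All other exponents satisfy $|e^{-\lambda}-e^{-\mu}|\ge c$, uniformly in $N$.

With $T$ the shift $s\to s+1$, apply to $\mathcal R$ the operator
$$\prod_{\mu\ne\lambda}\frac{T-e^{-\mu}}{e^{-\lambda}-e^{-\mu}}.$$
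It preserves $e^{-\lambda s}$ and removes the other exponentials. Its degree is at most $CN$, and its coefficients have absolute sum at most $C^N$. With (11),
$$|b_\lambda|\le C^Ne^{\lambda s}\big(e^{-cL/(s+CN)}+N^{-4s}\big).$$
At $s=\sqrt{L/\ln L}$ the bracket is at most $e^{-c\sqrt{L\ln L}}$, while the prefactor is $e^{o(\sqrt L)}$. The three $b_\lambda$ determine $f_2$, and hence $J$, linearly. ∎

*Proof of the lower bound.* We hide the mode $\lambda=\lambda_2^+$ behind non-singlet modes. Its eigenvector is proportional to $(0,1,-1)$, so $\phi_\lambda$ has $J^\Sigma=-J^G=\xi^2/10$. Put
$$m=\lceil L\rceil,\qquad Y=16\ln m,\qquad\vartheta=\min\Big(\frac12,\frac1{2e^2s_2}\Big).$$
Above $Y$, neighbouring values of $q_n$ differ by $O(1/n)=O(m^{-3})$. We can therefore choose $n_1,\dots,n_m$ with
$$y_k\equiv q_{n_k}-\lambda=Y+\vartheta k^2/m+O(m^{-3}).$$
Take the input
$$W=\phi_\lambda-\sum_{k=1}^m\ell_k\,\phi_{q_{n_k}},\qquad\ell_k=\prod_{l\ne k}\frac{y_l}{y_l-y_k}.$$
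It has the same $J$ as $\phi_\lambda$, and its CFF is real:
$$\mathcal F(s)=e^{-\lambda s}\Big(1-\sum_k\ell_ke^{-sy_k}\Big).$$
The bracket is the Lagrange interpolation error of $y\mapsto e^{-sy}$ at $y=0$. For large $m$ all $y_k\le2\vartheta m$, so for $0\le s\le s_2$
$$|\mathcal F(s)|\le\frac{s^m}{m!}\prod_ky_k\le(2e\vartheta s_2)^m\le e^{-m}\le\epsilon .$$

It remains to bound the norm. The nodes are at least $c/m$ apart, so their $O(m^{-3})$ shifts change $\ell_k$ by a factor $1+O(1/m)$. With $k_0^2=mY/\vartheta$,
$$|\ell_k|\le2\prod_{l\ne k}\frac{l^2+k_0^2}{|l^2-k^2|}\le\frac{4\,(m!)^2}{(m-k)!\,(m+k)!}\,\frac{\sinh\pi k_0}{\pi k_0}\le4\,e^{\pi k_0-k^2/(2m)}.$$
By (5), $\phi_{q_n}$ is the GPD $\frac12(1-z^2)P_n'(z)$ on $|z|\le1$, whose derivative is $-\frac12n(n+1)P_n$. Its Hölder norm is at most $Cn^2\le Ce^{q_n}$. The mode $\phi_\lambda$ is admissible too, its gluon part being proportional to $(1-z^2)^2$. Since $\vartheta\le\frac12$,
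$$\|f\|_\alpha\le C+C\sum_k|\ell_k|e^{y_k}\le Cm\,e^{Y+\pi k_0}\le e^{C\sqrt{L\ln L}}.$$
Dividing $W$ by this last bound proves the claim. ∎

Data at larger skewness do not remove this example. At skewness $\xi'$, take the same function of $z=x/\xi'$, multiplied by $(\xi/\xi')^2$. Its spin-$n$ Mellin moments are proportional to $\xi'^{\,n-2}$, so polynomiality holds. Its CFF stays below $\epsilon$ for all $\xi'\ge\xi$. It vanishes for $|x|>\xi'$, where the positivity bounds apply, and it leaves the total $J^\Sigma+J^G$ unchanged. Its limit $\xi'\to0$ is concentrated at $x=0$, so an additional assumption on the unmeasured small-$x$ region can exclude it.

## 4 Conclusions

In frameworks (I) and (II), no nonzero admissible GPD triple is invisible to DVCS on an interval of scales. Exact CFFs in any open kinematic region therefore fix the transverse imaging and the quark–gluon spin decomposition without the model fits used in [3]. The precision needed is high. By (10), a guaranteed accuracy $\delta$ on $J(t)$ is reached at LO when $\ln(1/\epsilon)$ is of order $\ln^2(1/\delta)/\ln\ln(1/\delta)$, and not before. The error falls faster than any power of $1/\ln(1/\epsilon)$, but more slowly than any power of $\epsilon$.

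We have taken the twist-two CFFs as known. DVCS does not separate valence from sea for $u$ and $d$ quarks. The constants in (10) have not been evaluated, so it is not a numerical forecast for the EIC. Finally, we have not treated the non-diagonal two-loop $\overline{\rm MS}$ evolution, for which one would have to show that $B$ in (8) is bounded on $X$.
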